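\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tW}{\widetilde W}
\newcommand{\hG}{\widehat G}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Isomorphisms of simply laced Kac--Moody groups\\
over commutative rings with $1/2$}

\bigskip
{\bf Abstract.}
\end{center}

We prove that every isomorphism between elementary adjoint Kac--Moody groups
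of indefinite simply laced types, over arbitrary commutative rings
with~$1/2$, is a ring isomorphism followed by conjugation by an automorphism
of the Lie algebra. In particular, the abstract group determines both the
ring and the Dynkin diagram.

\section*{Introduction}

A generalized Cartan matrix $A$ and a commutative ring $R$ define a group
$E_A(R)$, generated by the exponentials of the real root vectors of the
corresponding Lie algebra over~$R$. If $A$ has finite type, this is an
elementary adjoint Chevalley group. If $A$ has indefinite type, it is an
infinite-dimensional Kac--Moody group. The best known examples have types
$E_{10}$ and $E_{11}$.

We determine the isomorphisms between these groups when $A$ is indefinite
and simply laced and the rings contain~$1/2$. Nothing else is required of the
rings. They need not be local, Noetherian or reduced, and their residue
fields may have any odd or zero characteristic.

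For Chevalley groups the problem has a long history, beginning with Steinberg
and Humphreys in the case of fields. Abe~\cite{Abe} treated Noetherian rings.
Bunina treated local rings, with type $F_4$ in~\cite{B1}, and then arbitrary
commutative rings~\cite{B2}; see also Klyachko~\cite{Kl}. Groups of affine
type were studied by Carter and Chen~\cite{CC}. They are essentially
Chevalley groups over $R[t,t^{-1}]$, and our theorem fails for them, because
an automorphism of $R[t,t^{-1}]$ need not preserve~$R$.

In indefinite type the isomorphism problem was solved by Caprace and
M\"uhlherr \cite{CM1,CM2} over algebraically closed fields and over finite
fields with at least four elements, and by Caprace~\cite{Ca} over all fields
with at least four elements. Farahmand Parsa, Horn and K\"ohl~\cite{FHK}
solved it for $2$-spherical groups over~$\Z$. These are the closest earlier
results. We know of none for general rings, or even for local rings. We do not
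treat diagrams with multiple edges, or rings in which $2$ is not invertible.

The outline of the proof is that of~\cite{B1}, which goes back to Petechuk:
pass to the residue field, normalize the commuting involutions and the Weyl
elements, and then find the images of the root elements. The linear algebra
used there is not available in infinite rank. In its place we specialize
buildings over valuation rings, and we use a cohomology vanishing lemma for
the Weyl group to deal with nilpotents. Recovering an apartment from a
diagonalizable subgroup is an idea of \cite{CM2,Ca}. Our treatment of normal
subgroups combines Tits's simplicity argument with a ring version of the fixed
point property of root groups introduced by Caprace and R\'emy~\cite{CR}, who
proved simplicity over large finite fields. We need the field case for
elementary groups and for all fields of characteristic $\ne2$, so we prove it
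along the way.

\section{Definitions and main theorem.}

Rings are commutative with $1\ne0$. We put $[g,h]=ghg^{-1}h^{-1}$, and
``almost all'' means all but finitely many.

Fix a finite connected graph without loops or multiple edges, with vertex
set~$\Pi$, which is neither a Dynkin diagram nor an extended Dynkin diagram.
Its Cartan matrix $A=(a_{ij})$ is called \emph{indefinite simply laced}.

Let $Q=\bigoplus\Z\alpha_i$ be the root lattice, with the form
$(\alpha_i,\alpha_j)=a_{ij}$, and let $\rad$ be the radical of this form. Let
$Q_\pm$ be the positive and negative cones, $\Delta$ the set of roots, and
$\Phi$ the set of real roots. The Weyl group $W=\langle s_i\rangle$ is
transitive on~$\Phi$. We write $W_\alpha$ for the stabilizer of
$\alpha\in\Phi$. Put
$$
\cK=\{\nu\in Q\setminus\{0\}\mid W\nu\subset Q_+\}.
$$
All imaginary roots lie in $\pm\cK$. By \cite[Theorem 4.3]{Kac},
\begin{equation}\label{indef}
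\text{if }0\ne\nu\in Q_+,\text{ then }(\nu,\alpha_i)<0\text{ for some }i.
\end{equation}
A subset $J\subset\Pi$ defines $Q_J$, $W_J$ and $\Phi_J$. It is
\emph{spherical} if $W_J$ is finite, and \emph{affine} if the graph induced on
it is an extended Dynkin diagram. There is always an affine subset $J$, namely
a shortest cycle or a suitable subtree. It satisfies $J\ne\Pi$ and
$|J|\geqslant3$.

Let $\mathfrak g$ be the Kac--Moody algebra of $A$ over~$\Q$, taken modulo its
centre. Its Cartan subalgebra is $H\otimes\Q$, where $H=\Hom(Q,\Z)$. Let
$(\varpi_i)$ be the basis of $H$ dual to $(\alpha_i)$. Let $e_i,f_i$ be the
Chevalley generators, so that $h_i=[e_i,f_i]=(\alpha_i,\cdot)$.

Denote by $L$ the Lie subring generated by $H$ and all $e_i,f_i$. Then
$L=H\oplus\bigoplus_{\gamma\in\Delta}L_\gamma$, with each summand free of
finite rank. Put $L_R=L\otimes R$. A vector of $L_R$ is \emph{unimodular} if
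its coordinates generate the unit ideal. An operator \emph{has degrees in}
$D\subset Q$ if it maps each component of degree $\gamma$ into the sum of the
components of degrees in $\gamma+D$.

The automorphisms $\exp(t\ad e_i)$ and $\exp(t\ad f_i)$ carry the generators
of $L$ into $L\otimes\Z[t]$. They therefore define automorphisms
$x_{\pm\alpha_i}(r)$ of $L_R$ for $r\in R$, and
\begin{equation}\label{cow}
x_{\alpha_i}(r)\varpi_i=\varpi_i-re_i,\qquad
x_{-\alpha_i}(r)\varpi_i=\varpi_i+rf_i.
\end{equation}
The elements $w_i=x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)$ generate a
group $\tW\subset\Aut L$. It permutes the root spaces through a surjection
$\tW\to W$, whose kernel $T_0$ is a subgroup of $\Hom(Q,\{\pm1\})$ containing
all $w_i^2$. Every real root takes the value $-1$ on some element of~$T_0$.

For $\alpha\in\Phi$ choose a generator $e_\alpha$ of $L_\alpha$, with
$e_{\alpha_i}=e_i$ and $e_{-\alpha_i}=f_i$, and put
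$x_\alpha(r)=\exp(r\ad e_\alpha)$. The group $\tW$ permutes these elements up
to the sign of~$r$, and
$$
[x_\alpha(r),x_\beta(r')]=
\begin{cases}1,&(\alpha,\beta)\geqslant0,\\
x_{\alpha+\beta}(\pm rr'),&(\alpha,\beta)=-1.\end{cases}
$$
The stabilizer $\tW_\alpha$ of $e_\alpha$ in $\tW$ centralizes $x_\alpha(R)$
and maps onto~$W_\alpha$.

We use the following subgroups of $\Aut L_R$:

--- the \emph{elementary group} $E(R)=E_A(R)$, generated by all $x_\alpha(r)$;

--- the torus $T(R)=\Hom(Q,R^*)$, and $N(R)=T(R)\tW$;

--- the \emph{adjoint Kac--Moody group} $G(R)=G_A(R)=T(R)E(R)$;

--- the group $\hG(R)$ generated by $G(R)$, the diagram automorphisms, and the
Chevalley involution $e_i\leftrightarrow-f_i$, $h\mapsto-h$.

\smallskip
Over a field $K$ the groups $x_\alpha(K)$ form a twin root datum in $G(K)$.
We use the standard theory of such data \cite{Ti,AB,Re}. Thus $G(K)$ acts on a
twin building $(X^+,X^-)$, and $E(K)$ is transitive on the chambers of each
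half. The standard chambers have stabilizers $B^\pm=T(K)U^\pm$, with
$B^+\cap B^-=T(K)$. The standard twin apartment has stabilizer $N(K)$. The
kernel of the action on either half lies in $T(K)$.

The standard parabolic subgroups $P_I^\pm$ are the stabilizers of the
corresponding subalgebras $\mathfrak p_I^\pm$ of~$L_K$. For spherical $I$ the
group $P_I^+\cap P_I^-$ is a Levi factor of $P_I^\pm$. It is the group
$\mathbf L_I(K)$, where $\mathbf L_I$ is the split reductive group with
character lattice $Q$ and roots~$\Phi_I$.

A finite subgroup of $G(K)$ stabilizes a spherical residue in each half. The
intersection of the stabilizers of two such residues is the semidirect product
of a conjugate of some $\mathbf L_I(K)$ and a unipotent group
(\cite[Chapter~6]{Re}, \cite[\S3]{CM2}). Hence a finite subgroup whose order is
invertible in $K$ is conjugate into some $\mathbf L_I(K)$ with $I$ spherical.

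\begin{theorem}\label{main}
Let $A,B$ be indefinite simply laced Cartan matrices, let $R,S$ be commutative
rings with $1/2$, and let $\varphi:E_A(R)\to E_B(S)$ be a group isomorphism.
Then the diagrams of $A$ and $B$ are isomorphic. Once they are identified,
there are a unique ring isomorphism $\sigma:R\to S$ and a unique automorphism
$\theta$ of the Lie $S$-algebra $L_S$ such that
$$
\varphi(x_\alpha(r))=\theta\,x_\alpha(\sigma(r))\,\theta^{-1}
\qquad(\alpha\in\Phi,\ r\in R).
$$
Moreover, over every Artinian local $S$-algebra $C$ with algebraically closed
residue field, $\theta$ becomes an element of $\hG(C)$.
\end{theorem}

The last assertion shows, for instance, that if $S$ is a domain, then $\theta$
is a product of inner, diagonal, diagram and Chevalley automorphisms over the
algebraic closure of the fraction field.

In the proof, a homomorphism $\psi:E(R)\to G(C)$ is called \emph{standard} if
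$$\psi(x_\alpha(r))=\theta x_\alpha(\sigma(r))\theta^{-1}$$
for some $\theta\in\hG(C)$ and some ring homomorphism $\sigma:R\to C$. It is
called \emph{monomial} if $\psi(w_i)\in w_iT(C)$ for all~$i$. From now on all
rings of coefficients contain~$1/2$.

\section{Orbits of the Weyl group and derivations.}

\begin{lemma}\label{orb}
Let $\alpha\in\Phi$ and $\nu\in\Delta\cup\cK\cup(-\cK)$. If the orbit
$W_\alpha\nu$ is finite, then $\nu\in\Z\alpha$.
\end{lemma}

\begin{proof}
Call $wQ_J$, for $w\in W$ and $J$ affine, an \emph{affine lattice}. We may
assume that $\alpha=\alpha_j$, where $j$ lies in an affine subset $J$ with null
root~$\delta$.

Let $U$ be the rational span of the affine lattices containing~$\alpha$. It is
$W_\alpha$-invariant. We show that $\alpha_i\in U$ by induction on the distance
from $i$ to~$J$.

Suppose that this distance is~$1$. If $i$ is adjacent to every vertex of $J$,
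then $i$ and $j$ lie in a triangle, which is affine. Otherwise choose $j'\in J$
not adjacent to $i$, and $w\in W_J$ with $w\alpha_{j'}=\alpha$. The root
$\beta=w\alpha_i\in\alpha_i+Q_J$ is orthogonal to $\alpha$. So $U$ contains
$s_\beta\delta=\delta-(\delta,\alpha_i)\beta$. Since $(\delta,\alpha_i)\ne0$,
we get $\alpha_i\in U$.

If the distance is larger, then $s_i\in W_\alpha$, and
$\alpha_i=s_i\alpha_l-\alpha_l$ for a neighbour $l$ of $i$ closer to~$J$.
Thus $U=Q\otimes\Q$.

For $\lambda\in Q_J$ the group $W_J$ contains the translation
$$
t_\lambda(\nu)=\nu+(\nu,\delta)\lambda
-\bigl((\nu,\lambda)+\tfrac12(\lambda,\lambda)(\nu,\delta)\bigr)\delta .
$$
Indeed, $t_\beta=s_{\delta-\beta}s_\beta$ for $\beta\in\Phi_J$, and
$t_\lambda t_\mu=t_{\lambda+\mu}$. If $\lambda\perp\alpha$, then
$t_\lambda\in W_\alpha$, so some $t_{m\lambda}$ with $m\geqslant1$ fixes~$\nu$.
Taking such a $\lambda$ outside $\Z\delta$ gives $(\nu,\delta)=0$. It follows
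that $\nu$ is orthogonal to $Q_J\cap\alpha^\perp$.

The same holds for every affine lattice containing~$\alpha$. Hence
$\nu+s_\alpha\nu$ is orthogonal to $U$, that is, it lies in $\rad$. If
$\nu\notin\Z\alpha_j$, then $\nu$ and $s_j\nu$ have the same sign. Their sum is
then a nonzero element of $\rad\cap Q_\pm$, contrary to~\eqref{indef}.
\end{proof}

In particular, every root has an infinite $W$-orbit. Since $W$ fixes $\rad$
pointwise, no root lies in $\rad$, and the only root in $\alpha+\rad$
is~$\alpha$.

For a field $K$ put $\mathfrak l_\alpha=H_K\oplus Ke_\alpha\oplus Ke_{-\alpha}$.
A finite-dimensional subspace of $L_K$ involves only finitely many degrees. So
by Lemma~\ref{orb} it lies in $\mathfrak l_\alpha$ if it is stable under a
subgroup of $N(K)$ whose image in $W$ has finite index in $W_\alpha$. It lies
in $H_K$ if this image has finite index in~$W$.

\begin{lemma}\label{cent}
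Let $C$ be a ring and $K$ a field.

\emph{(a)} An additive map $\zeta:H\to L_C$ commuting with $\tW$ is
multiplication by an element of~$C$. A Lie ring homomorphism $L\to L_C$
commuting with all $x_\alpha(1)$ is multiplication by an idempotent. In
particular, $E(C)$ has trivial centralizer in $\Aut L_C$.

\emph{(b)} The stabilizer of $H_K$ in $G(K)$ is $N(K)$.

\emph{(c)} An element of $G(K)$ centralizing a subgroup of finite index in
$\tW$ lies in $T(K)$.
\end{lemma}

\begin{proof}
(a) The degrees occurring in $\zeta(H)$ form a finite $W$-invariant set, so
$\zeta(H)\subset H_C$. Commutation with $s_j$ says that
$\alpha_j(\zeta h)h_j=\alpha_j(h)\zeta(h_j)$. As $h_j$ is unimodular, there is
$c_j\in C$ with $\zeta(h_j)=c_jh_j$ and $\alpha_j\circ\zeta=c_j\alpha_j$.
Computing $\alpha_i(\zeta h_j)$ in two ways gives $c_i=c_j$ for adjacent $i,j$.
So $\zeta$ is a scalar~$c$.

A homomorphism as in the second assertion also multiplies $e_i$ and $f_i$ by
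$c$, by~\eqref{cow}. Then $[\varpi_i,e_i]=e_i$ gives $c^2=c$.

(b) Let $gH_K=H_K$. Write $g=unb$ with $n\in N(K)$, $b\in B^+$ and
$u\in U^+\cap nU^-n^{-1}$. Then $u^{-1}H_K\subset n\mathfrak p_\emptyset^+$.
The element $u^{-1}$ is a product of elements $x_\eta(t_\eta)$, one for each
positive root $\eta$ that does not occur in $n\mathfrak p_\emptyset^+$. If
$u\ne1$, choose $\eta$ of least height with $t_\eta\ne0$, and $h\in H_K$ with
$\eta(h)\ne0$. Then $u^{-1}h$ has a nonzero component of degree $\eta$, which
is impossible.

Thus $g=nb$, and $b$ also stabilizes $H_K$. By symmetry $b\in N(K)B^-$. The
Birkhoff decomposition now gives $b\in T(K)$.

(c) Such an element preserves $H_K$ and every $\mathfrak l_\alpha$. By (b) it
lies in $N(K)$, and its image $w\in W$ sends each real root $\alpha$ to
$\pm\alpha$. As the graph is connected, $w=\pm1$. As $W$ is infinite, $w=1$.
\end{proof}

\begin{lemma}\label{der}
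Let $K$ be a field. Every derivation of $L_K$ is a finite sum of homogeneous
derivations. If $D\ne0$ is a homogeneous derivation of degree $\nu$, then
either $\pm\nu\in\cK$, or $\nu\in\Phi\cup\{0\}$ and $D=\ad z$ with $z$ of
degree~$\nu$.
\end{lemma}

\begin{proof}
The first assertion holds because $L_K$ is finitely generated.

If $\nu(h)=1$ for some $h\in H_K$, then applying $D$ to $[h,x]$ gives
$D=-\ad(Dh)$, and $\nu$ is a root.

If $\nu=0$, subtract an element of $\ad H_K$ so that all $De_i=0$. The
relations $[h,e_i]=\alpha_i(h)e_i$ then give $DH_K=0$, and $[e_i,f_i]=h_i$
gives $Df_i=0$.

In the remaining case $0\ne\nu\in pQ$, where
$p=\operatorname{char}K\geqslant3$. For $w\in W$ a conjugate of $D$ has degree
$w\nu$ and is nonzero on some generator. So $w\nu$ or some $w\nu\pm\alpha_i$
lies in $\Delta\cup\{0\}$. The coordinates of $w\nu$ are divisible by $p$.
Hence $w\nu\in Q_+\cup Q_-$. Also $w\nu$ is not a multiple of a simple root,
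since roots have norm at most~$2$. So no simple reflection changes the sign of
$w\nu$, and $\pm\nu\in\cK$.
\end{proof}

\begin{lemma}\label{coh}
Let $M=\bigoplus_{\mu\in\cK}M_\mu$ be a $W$-module with $wM_\mu=M_{w\mu}$. Then
$H^1(W,M)=0$.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle, and put $c_i=c(s_i)$. Call $(\mu,i)$ an \emph{edge
starting at} $\mu$ if $(\mu,\alpha_i)\leqslant0$. Its \emph{value} is the
$\mu$-component of $c_i$. Since $s_ic_i=-c_i$, the cocycle vanishes if all
values vanish.

Choose $\mu$ of greatest height at which an edge with nonzero value starts.
By~\eqref{indef} there is $l$ with $(\mu,\alpha_l)<0$. Adding the coboundary of
an element of $M_\mu$, we make the value of $(\mu,l)$ zero. This affects only
edges starting at $\mu$ or at smaller heights.

We claim that every other edge $(\mu,i)$ now has value zero too. Let
$w=s_{j_1}\cdots s_{j_m}$ be a reduced expression of the longest element of
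$\langle s_i,s_l\rangle$, so $m\leqslant3$. The $\mu$-component of
$$c(w)=\sum_t s_{j_1}\cdots s_{j_{t-1}}c_{j_t}$$
is the sum of the values of the edges $(s_{j_{t-1}}\cdots s_{j_1}\mu,\,j_t)$,
transported to $M_\mu$. If $j_1=l$, each of these edges equals $(\mu,l)$ or
starts above $\mu$, so the sum is zero. If $j_1=i$, the same is true of all the
edges except the first one, $(\mu,i)$. This proves the claim.

Only finitely many elements of $\cK$ have height at most that of $\mu$. So
after finitely many such steps the cocycle becomes zero.
\end{proof}

\section{Normal subgroups, passing to the residue fields.}

Over a ring $R$, let $U^\pm$ be the group generated by all
$x_{\pm\alpha_i}(R)$. For $u\in U^+$, let $c_i(u)$ be the coefficient of $e_i$
in $-u\varpi_i$. Then $c_i:U^+\to R$ is a homomorphism. Denote its kernel
by~$U_i$.

\begin{lemma}\label{deep}
\emph{(a)} The group $U_i$ is normalized by $x_{\pm\alpha_i}(R)$, and $U^+$
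contains $x_\beta(R)$ for every positive $\beta\in\Phi$.

\emph{(b)} If $g\in E(R)$, then $gx_\beta(R)g^{-1}\subset U^+$ for almost all
positive $\beta\in\Phi$.

The same statements hold with the signs reversed.
\end{lemma}

\begin{proof}
(a) Consider the subgroup generated by the $x_{\alpha_j}(R)$ with $j\ne i$ and
the $x_{\alpha_i+\alpha_j}(R)$ with $j$ adjacent to~$i$. By the commutator
formula it lies in $U_i$ and is normalized by $x_{\pm\alpha_i}(R)$. Together
with $x_{\alpha_i}(R)$ it generates $U^+$, so it equals~$U_i$. The second
assertion follows by induction on the height, conjugating by the~$w_i$.

(b) Write $g=g_m\cdots g_1$, with each factor in some $x_{\pm\alpha_i}(R)$.
Join two roots if their difference is a multiple of a simple root. This graph
is locally finite, and its only edges between roots of opposite signs join
$\alpha_i$ to $-\alpha_i$. Hence, for almost all positive $\beta$, the ball of
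radius $m$ around $\beta$ consists of positive non-simple roots.

Let $u_l$ be the conjugate of $x_\beta(r)$ by $g_l\cdots g_1$. If the
parameters are replaced by indeterminates over $\Q$, then $u_l=\exp(r\ad z)$,
where all degrees of $z$ lie in this ball. So over any ring the degrees of
$u_l-1$ have height at least~$2$. Thus $u_l\in U^+$ implies $u_l\in U_i$ for
all~$i$, and then $u_{l+1}\in U^+$ by~(a).
\end{proof}

\begin{proposition}\label{normal}
Every proper normal subgroup $M$ of $E(R)$ lies in the kernel of
$E(R)\to E(R/\fm)$ for some maximal ideal $\fm$ of~$R$. In particular, $E(k)$
is simple for every field~$k$.
\end{proposition}

\begin{proof}
The set $\mathfrak a=\{r\mid x_\alpha(r)\in M\}$ does not depend on $\alpha$,
and by the commutator formula it is a proper ideal. Choose a maximal ideal
$\fm\supset\mathfrak a$ and put $k=R/\fm$.

For $J\subsetneq\Pi$, let $V_J$ be the group of all $g\in E(R)$ such that the
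degrees $\nu=\sum\nu_i\alpha_i$ of $g^{\pm1}-1$ satisfy
$\sum_{i\notin J}\nu_i>0$. It is normalized by $U^+$ and by the $x_\beta(R)$
with $\beta\in\Phi_J$, and $V_J\cap U^-=1$. For $v\in V_J$ and almost all
negative $\beta\in\Phi_J$, Lemma~\ref{deep} gives
\begin{equation}\label{smooth}
[v,x_\beta(R)]\subset V_J\cap U^-=1.
\end{equation}
Fix an affine subset $J$ with null root $\delta$, and a vertex $s\notin J$
adjacent to some $j\in J$.

\emph{Step 1. If $x_{-\alpha_s}(r)\in MU^+$, then $r\in\mathfrak a$.}

The group $MV_J$ is normalized by $M$ and $U^+$, hence by $x_{-\alpha_s}(r)$.
It contains $x_{\alpha_s+\alpha_j}(1)$. Taking the commutator, we get
$x_{\alpha_j}(r)\in MV_J$. Let $l\in J$ be adjacent to $j$, and put
$\beta=\alpha_l-m\delta$ with $m$ large. By~\eqref{smooth}, $x_{\alpha_j}(r)$
commutes with $x_\beta(1)$ modulo~$M$. Since $(\alpha_j,\beta)=-1$, this means
that $r\in\mathfrak a$.

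\emph{Step 2. We have $c_i(M\cap U^+)\subset\mathfrak a$ for all $i$.}

Let $l$ be adjacent to $i$, and put $V=U^+\cap V_{\{i,l\}}$. This is a normal
subgroup of $U^+$ containing all the other simple root groups. It lies in
$U_i\cap U_l$, so it is normalized by $x_{\pm\alpha_i}(R)$ and
$x_{\pm\alpha_l}(R)$.

Let $u\in M\cap U^+$ and $r=c_i(u)$. The element $[u,x_{\alpha_l}(1)]\in M$ is
congruent to $x_{\alpha_i+\alpha_l}(\pm r)$ modulo~$V$. Conjugating by
$\langle w_i,w_l\rangle$, we obtain $x_\gamma(r)\in MV$ for all
$\gamma\in\Phi_{\{i,l\}}$. The case $\gamma=\alpha_l$ shows that
$r\in c_l(M\cap U^+)$. So the set $c_i(M\cap U^+)$ does not depend on~$i$. Now
take $i=s$ and $\gamma=-\alpha_s$, and apply Step~1.

\emph{Step 3.} By Step~2,
$M\cap U^+=x_{\alpha_i}(\mathfrak a)(M\cap U_i)$ for each~$i$. So the image of
$M\cap U^+$ in $E(k)$ is normalized by every $x_{\pm\alpha_i}(k)$. It is thus a
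normal subgroup contained in $U^+$. It fixes every chamber of $X^+$, so it is
trivial. In the same way, $M\cap U^-$ has trivial image.

Let $g\in M$. For almost all $\beta\in\Phi$, Lemma~\ref{deep} shows that
$[g,x_\beta(R)]$ lies in $M\cap U^+$ or in $M\cap U^-$. So the image of $g$
commutes with almost all root groups. For every $\alpha\in\Phi$ there are
infinitely many $\beta\in\Phi$ with $(\alpha,\beta)=-1$, as in Step~1, and
$x_\alpha(k)=[x_{\alpha+\beta}(k),x_{-\beta}(1)]$. Hence the image of $g$ is
central in $E(k)$, and it is trivial by Lemma~\ref{cent}(a).
\end{proof}

Let $\varphi$ be as in Theorem~\ref{main}. By Proposition~\ref{normal}, for
each maximal ideal $\fn$ of $S$ there is a maximal ideal $\fm$ of $R$ such that
$\varphi$ induces an isomorphism $E_A(R/\fm)\to E_B(S/\fn)$.

\section{Images of the elements $w_i$.}

We normalize these images in three situations: over the residue field, over a
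valuation ring, and over an Artinian ring.

Over a field, the chambers of $X^\pm$ fixed by a given subgroup form a convex
set. Every real root is nontrivial on $T_0$, so $T_0$ fixes exactly two
chambers in each panel of the standard apartments. Therefore \emph{the fixed
chambers of $T_0$ are exactly those of the standard twin apartment}.

We quote two facts about an infinite irreducible Coxeter group of finite rank.
If it is not affine, it has no nontrivial abelian normal subgroup~\cite{Co}. If
any two of its Coxeter generators generate a finite group, then all its Coxeter
generating sets are conjugate \cite{CM3,FHM}.

\begin{lemma}\label{field}
Let $k,k'$ be fields and let $\varphi:E_A(k)\to E_B(k')$ be an isomorphism. Then
the diagrams of $A$ and $B$ can be identified so that a conjugate of $\varphi$
under $G_B(k')$ is monomial.
\end{lemma}

\begin{proof}
Put $N_1=N(k)\cap E_A(k)$ and $T_1=T(k)\cap E_A(k)$, and define $N_1',T_1'$
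similarly for~$B$. The normalizer of $T_0$ in $E_A(k)$ is~$N_1$. After a
conjugation, $F=\varphi(T_0)$ lies in $\mathbf L_I(k')$, where $I$ is spherical
and as small as possible. Let $\cR^\pm$ be the standard residues of type~$I$.
By minimality $F$ lies in no proper parabolic $k'$-subgroup of $\mathbf L_I$,
so it stabilizes no proper residue of $\cR^\pm$.

\emph{Step 1. Every $F$-stable residue of type $I$ has the form $w\cR^\pm$,
where $w$ permutes the roots $\alpha_i$, $i\in I$.}

Let $\mathcal S\subset X^+$ be such a residue, and let $w$ be the shortest Weyl
distance from $\cR^+$ to~$\mathcal S$. The projection of $\mathcal S$ to
$\cR^+$ is $F$-stable, so it is all of $\cR^+$. Hence $w$ permutes the
$\alpha_i$, $i\in I$. Then $\mathcal S=uw\cR^+$ for a unique $u$ in the
unipotent group $U^+\cap wU^-w^{-1}$. This group and the residue $w\cR^+$ are
stable under $\mathbf L_I(k')$. So $u$ commutes with~$F$. Residues of $X^-$ are
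described in the same way.

We claim that $\varphi^{-1}(u)\in T_1$ for every $u$ arising like this. The
element $\varphi^{-1}(u)$ centralizes $T_0$, so it lies in~$N_1$. Let $z$ be
its image in the Weyl group $W$ of~$A$.

If $\operatorname{char}k'=0$, then $u$ has roots of all orders commuting with
$F$. So $z$ has roots of all orders in the residually finite group $W$, and
$z=1$.

Otherwise $z$ has odd order. Since $z$ acts trivially on $T_0$, we have
$$(z-1)Q\subset Q'=\{\nu\in Q\mid(\nu,Q)\subset2\Z\}.$$
The group $W$ acts trivially on $Q'/2Q$, so $z^2\equiv1\pmod2$. An integer
matrix of odd order that is congruent to $1$ modulo $2$ is trivial. So again
$z=1$.

Consequently all these elements $u$ commute with each other. Return to
$\mathcal S=uw\cR^+$. The residue $u\cR^-$ is $F$-stable, so
$u\cR^-=vw'\cR^-$ with an element $v\in U^-$ of the same kind. Then
$$u\cR^-=uv^{-1}\cR^-=v^{-1}u\cR^-=w'\cR^-.$$
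This residue is opposite to $u\cR^+=\cR^+$ and meets the standard apartment, so
it equals $\cR^-$. But $u$ lies in the unipotent radical of $P_I^+$, which
meets $P_I^-$ trivially. Thus $u=1$. The case of $X^-$ is symmetric.

It follows that every element of $\varphi(N_1)$ lies in some coset
$w\mathbf L_I(k')$ with $w$ as in Step~1.

\emph{Step 2. The set $I$ is empty.}

Suppose not. Let $\mathbf D$ be the derived group of $\mathbf L_I$. Let
$Y\subset E_A(k)$ be the preimage of the non-abelian group generated by the
$x_\eta(k')$, $\eta\in\Phi_I$. By Step~1, $N_1$ normalizes $Y$ and acts on
$\mathbf D$ through a homomorphism $\rho:N_1\to\Aut\mathbf D$, whose kernel
centralizes~$Y$. We obtain a contradiction by showing that $Y\subset T_1$.

If $k'$ is finite, then $Y$ is finite, and Lemma~\ref{cent}(c) applies.

Let $k'$ be infinite. Then so is $k$, because $E(k)$ is finitely generated
exactly when $k$ is finite. There is $m\geqslant1$ such that $\rho(t^m)$ is
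semisimple for all $t\in T_1$. In characteristic $p$, take a large power
of~$p$. In characteristic $0$, take $m=1$. Indeed, the unipotent part of
$\rho(t)$ is rational over $k'$ and commutes with $\rho(T_0)$. If it were
nontrivial, the Jacobson--Morozov theorem would put $F$ in a proper parabolic
$k'$-subgroup of $\mathbf L_I$.

The Zariski closure of $\{\rho(t^m)\mid t\in T_1\}$ is therefore
diagonalizable. By the rigidity of diagonalizable groups, it is centralized by
$\rho(N_2)$ for some normal subgroup $N_2$ of finite index in~$N_1$.

For $\lambda\in Q$ and $a\in k^*$, let $h_\lambda(a)\in T_1$ be the character
$\nu\mapsto a^{(\lambda,\nu)}$. Taking commutators, we see that
$h_{w\lambda-\lambda}(a^m)\in\ker\rho$ for all $w$ in the image of~$N_2$. The
vectors $w\lambda-\lambda$ span a $W$-invariant lattice. By Lemma~\ref{orb} it
is not contained in $\rad$, so it contains a nonzero multiple of every real
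root.

Hence, for some $m'\geqslant1$, the group $Y$ centralizes all
$h_\alpha(a^{m'})$. These elements separate degrees that are distinct modulo
$\rad$. So $Y$ preserves $H_k$ and every line $ke_\alpha$, and $Y\subset T_1$
by Lemma~\ref{cent}(b).

\emph{Step 3.} Now $\varphi(N_1)\subset N_1'$. The same argument for
$\varphi^{-1}$ gives
$$N_1\subset\varphi^{-1}(N_1')\subset gN_1g^{-1}$$
for some $g\in G_A(k)$. Then $\tW$ stabilizes $gH_k$, so $gH_k=H_k$ and
$g\in N(k)$. Thus $\varphi(N_1)=N_1'$.

By the first quoted fact, $T_1$ and $T_1'$ are the largest abelian normal
subgroups of $N_1$ and~$N_1'$. So $\varphi$ induces an isomorphism of the Weyl
groups. By the second fact, after a further conjugation it maps the simple
reflections onto the simple reflections.
\end{proof}

\begin{lemma}\label{val}
Let $O$ be a valuation ring with algebraically closed fraction field $K$, and
let $\pi:O\to\Omega$ be a homomorphism to a field. If $\psi:E(R)\to G(O)$ is
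standard over $\Omega$, then a conjugate of $\psi$ under $\hG(K)$ is monomial.
\end{lemma}

\begin{proof}
Diagram automorphisms and the Chevalley involution are defined over~$\Z$. So
we may assume that $\pi\psi$ is conjugate under $G(\Omega)$ to the map induced
by a ring homomorphism. Put $F=\psi(T_0)$. The fixed chambers of $\pi(F)$ form
an apartment in each half $X^\pm(\Omega)$.

Since $\SL_2(O)$ is transitive on $\mathbb P^1(K)$, induction along galleries
shows that $G(O)$ is transitive on $X^\pm(K)$. Since $B^\pm$ is the stabilizer
of $\mathfrak p_\emptyset^\pm$, the rule
$$\operatorname{sp}(gB^\pm(K))=\pi(g)B^\pm(\Omega),\qquad g\in G(O),$$
is well defined. It gives $G(O)$-equivariant maps $X^\pm(K)\to X^\pm(\Omega)$
that send $i$-panels into $i$-panels.

\emph{Step 1. The group $F$ fixes a chamber in each half.}

Take a minimal $F$-stable spherical residue. After a conjugation in $G(O)$ it
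is the standard residue of some type~$I$. Then $F$ acts on the quotient
$\mathfrak l_I$ of $\mathfrak p_I$ by its nilradical. This is a free $O$-module
of finite rank. As $|F|$ is invertible, the fixed vectors form a direct summand
compatible with base change.

Over $\Omega$, the group $\pi(F)$ fixes a chamber of the standard $I$-residue,
namely the projection of any fixed chamber. A Borel subgroup has a trivial
subquotient of dimension $|\Pi|$ in~$\mathfrak l_I$. So the fixed summand has
rank at least~$|\Pi|$.

Now consider the image of $F$ in $\mathbf L_I(K)$. Its connected centralizer is
reductive, and the Lie algebra of this centralizer is the fixed subspace
of~$\mathfrak l_I$ \cite[\S A.8]{CGP}. So it has dimension at least $|\Pi|$,
while the centre of $\mathbf L_I$ has dimension $|\Pi|-|I|$. If
$I\ne\emptyset$, the image of $F$ centralizes a noncentral torus and lies in a
proper parabolic subgroup. This contradicts minimality.

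\emph{Step 2. A panel containing a fixed chamber $c$ contains exactly one other
fixed chamber $c'$, and $\operatorname{sp}c'\ne\operatorname{sp}c$.}

After a conjugation in $G(O)$, the chamber $c$ is standard. The other chambers
of the $i$-panel form a copy of $K$, on which $f\in F$ acts by
$z\mapsto\chi(f)z+b(f)$. Here $\chi(f)\in O^*$ and $b(f)\in O$, since both are
matrix entries of $f$ on $\mathfrak l_{\{i\}}$. Applying $\pi$ gives the action
on the corresponding panel over~$\Omega$.

That action is nontrivial and $|F|$ is invertible, so $\chi\ne1$. Hence $F$ has
exactly one fixed point in~$K$. It is the average of the orbit of $0$, so it
lies in~$O$. This proves Step~2.

\emph{Step 3.} Let $\Sigma^\pm$ be the sets of $F$-fixed chambers. They are
convex. By Step~2, $\operatorname{sp}$ maps galleries in $\Sigma^\pm$ to
galleries of the same type without repetitions at consecutive places. So it
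preserves Weyl distances on $\Sigma^\pm$, and it maps $\Sigma^\pm$ bijectively
onto the fixed apartment over~$\Omega$. By equivariance, there is
$c_+\in\Sigma^+$ whose distance to $\psi(w_i)c_+$ is $s_i$ for every~$i$.

Choose $c_-\in\Sigma^-$ whose codistance from $c_+$ has least length. If this
codistance were not $1$, all the other chambers in some panel of $c_-$ would
have shorter codistance, and one of them is fixed. So $c_+$ and $c_-$ are
opposite.

Conjugate in $G(K)$ to make this pair standard. Then $F\subset T(K)$, and
$(\Sigma^+,\Sigma^-)$ is the standard twin apartment. It is stabilized by each
$\psi(w_i)$, so $\psi(w_i)\in w_iT(K)$.
\end{proof}

Let $C$ be an Artinian local ring with maximal ideal $\fm$ and residue
field~$K$. For $j\geqslant1$ put $G_j=\{g\in G(C)\mid g\equiv1\bmod\fm^j\}$.
The map $g\mapsto g-1$ identifies $G_j/G_{j+1}$ with an additive subgroup
$$
\mathfrak k_j\subset\operatorname{Der}(L_K)\otimes_K\fm^j/\fm^{j+1}.
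$$
Conjugation by $G(C)$ corresponds to the natural action of $G(K)$. By
Lemma~\ref{der}, every element of the right-hand side with degrees in
$\Z\alpha$, $\alpha\in\Phi$, comes from a product of an element of
$T(C)\cap G_j$ and elements of $x_{\pm\alpha}(\fm^j)$.

\begin{lemma}\label{art}
Suppose that $K$ is algebraically closed. If $\psi:E(R)\to G(C)$ is standard
over $K$, then a conjugate of $\psi$ under $\hG(C)$ is monomial.
\end{lemma}

\begin{proof}
Since $\hG(C)\to\hG(K)$ is onto, we may assume that $\psi(n)\in nG_1$ for all
$n\in\tW$. If $\psi(n)\in nG_j$ for all $n$, then $n\mapsto\psi(n)n^{-1}$ gives
a cocycle with values in~$\mathfrak k_j$. If it is a coboundary, a conjugation
by an element of $G_j$ replaces $j$ by $j+1$. As $\fm$ is nilpotent, it
suffices to prove that $H^1(\tW,\mathfrak k_j)=0$.

The group ring $\Z[T(K)]$ acts on derivations of degree $\nu$ through a ring
homomorphism $\chi_\nu:\Z[T(K)]\to K$, which is onto if $\nu\ne0$. If
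$\nu'\notin\Q\nu$, there is $t\in T(K)$ with $\nu(t)=1\ne\nu'(t)$. So the
kernels of $\chi_\nu$ and $\chi_{\nu'}$ are comaximal.

By the Chinese remainder theorem,
$$\mathfrak k_j=\mathfrak k^0\oplus\bigoplus_\ell\mathfrak k^\ell,$$
where $\mathfrak k^0=H_K\otimes\fm^j/\fm^{j+1}$, where $\ell$ runs over the
lines of $Q\otimes\Q$, and where $\mathfrak k^\ell$ has degrees in
$\ell\setminus\{0\}$. An element of $\mathfrak k^\ell$ is annihilated by a
finite intersection of maximal ideals not containing~$2$. So multiplication by
$2$ is bijective on $\mathfrak k_j$, and
$$H^1(\tW,\mathfrak k_j)=H^1(W,\mathfrak k_j^{T_0}).$$

By Lemma~\ref{der}, every line that occurs is spanned by a real root or by an
element of~$\cK$. Lines of the first kind contribute no $T_0$-invariants. We
index those of the second kind by their primitive vectors in $\cK$. They
contribute nothing to $H^1$, by Lemma~\ref{coh}.

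Finally, let $c$ be a cocycle with values in $\mathfrak k^0$. From
$s_ic(s_i)=-c(s_i)$ we get $c(s_i)=h_i\otimes v_i$ for some $v_i$. So $c$ is
the coboundary of $-\sum\varpi_i\otimes v_i$.
\end{proof}

\section{Images of the elements $x_\alpha(r)$.}

\begin{lemma}\label{mono}
If $C$ is an Artinian local ring, every monomial homomorphism
$\psi:E(R)\to G(C)$ is standard.
\end{lemma}

\begin{proof}
Fix a simple root $\alpha=\alpha_i$, and put $y(r)=\psi(x_\alpha(r))$. Let
$S_\alpha(C)$ be the group generated by $x_{\pm\alpha}(C)$, and put
$M_\alpha(C)=T(C)S_\alpha(C)$. Choose $t\in T_0$ with $\alpha(t)=-1$. Then
\begin{equation}\label{comm}
y(r)=[y(r/2),\psi(t)],\qquad\psi(t)\in T(C).
\end{equation}

\emph{Step 1. We have $y(r)\in S_\alpha(C)$.}

First let $C=K$ be a field. The element $y(r)$ commutes with
$\psi(\tW_\alpha)$, so it preserves
$\mathfrak l_\alpha=\ker\alpha\oplus\mathfrak{sl}_2(K)$. Here $\ker\alpha$ is
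the centre and $\mathfrak{sl}_2(K)$ is the derived algebra. The group
$M_\alpha(K)$ maps onto $\Aut\mathfrak{sl}_2(K)=\mathrm{PGL}_2(K)$. So for some
$m\in M_\alpha(K)$ the element $m^{-1}y(r)$ fixes $e_{\pm\alpha}$ and preserves
$H_K$.

By Lemma~\ref{cent}(b), $y(r)\in M_\alpha(K)\tW_\alpha$ for all~$r$. The
subgroup $M_\alpha(K)$ is normal in this group and contains $T(K)$.
So~\eqref{comm} gives $y(r)\in M_\alpha(K)$.

In general we show by induction on $j$ that $y(r)\in M_\alpha(C)G_j$. The case
$j=1$ has just been proved. Let $y(r)=mg$ with $m\in M_\alpha(C)$ and
$g\in G_j$, and let $D\in\mathfrak k_j$ be the class of~$g$. For
$n\in\tW_\alpha$, the element $\psi(n)$ centralizes $y(r)$ and normalizes
$M_\alpha(C)$. Therefore $\psi(n)D-D$ has degrees in $\Z\alpha$.

So the degrees of $D$ outside $\Z\alpha$ form a finite $W_\alpha$-invariant
set. It is empty by Lemmas \ref{orb} and~\ref{der}. Hence $D$ comes from
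$M_\alpha(C)\cap G_j$, which completes the induction. Now~\eqref{comm} gives
$y(r)\in S_\alpha(C)$.

\emph{Step 2. We have $y(R)\subset x_\alpha(C)$ or
$y(R)\subset x_{-\alpha}(C)$.}

Let $l$ be adjacent to~$i$. The action of the Chevalley group of type
$\Phi_{\{i,l\}}$ on $L_C$ is a homomorphism $\SL_3(C)\to E(C)$. It sends the
elementary matrices in positions $12$ and $23$ to $x_{\alpha_i}$ and
$x_{\alpha_l}$. Its kernel consists of scalar matrices: an element of the kernel
conjugates each off-diagonal matrix unit $E$ to some $E+\lambda$, and squaring
gives $\lambda=0$.

By Step~1, $y(r)$ and its conjugate $\psi(w_l)y(r')\psi(w_l)^{-1}$ are
represented by
$$
\begin{pmatrix}a(r)&b(r)&0\\c(r)&d(r)&0\\0&0&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}a(r')&0&ub(r')\\0&1&0\\u^{-1}c(r')&0&d(r')\end{pmatrix},
\qquad u\in C^*.
$$
They are the images of $x_{\alpha_i}(r)$ and $x_{\alpha_i+\alpha_l}(\pm r')$,
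so the two matrices commute up to a scalar. Comparing the entries in position
$23$ gives $c(r)b(r')=0$ for all $r,r'$.

The matrix of $y(1)$ is not diagonal modulo $\fm$. Otherwise the same would be
true of its conjugate $\psi(x_{-\alpha}(-1))$ under $\psi(w_i)$, and hence of
$\psi(w_i)\in w_iT(C)$. So $b(1)$ or $c(1)$ is a unit. Accordingly $c(r)=0$ for
all $r$, or $b(r)=0$ for all~$r$. Thus all $y(r)$ are triangular of the same
kind, and by~\eqref{comm} they are unitriangular.

\emph{Step 3.} Conjugating by the Chevalley involution if necessary, we may
assume that $y(R)\subset x_\alpha(C)$. Since $W$ is transitive on $\Phi$, we
get $\psi(x_\beta(r))=x_\beta(\sigma_\beta(r))$ for all $\beta\in\Phi$, where
$\sigma_\beta$ is additive and $\sigma_\beta(1)\in C^*$.

A conjugation in $T(C)$ makes $\sigma_{\alpha_j}(1)=1$ for all~$j$. The element
$\psi(w_j)=x_{\alpha_j}(1)x_{-\alpha_j}(v)x_{\alpha_j}(1)$ lies in $w_jT(C)$,
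which forces $v=-1$. Thus $\psi(w_j)=w_j$, and so all the $\sigma_\beta$
coincide. The commutator formula shows that this common map is multiplicative.
\end{proof}

\begin{proposition}\label{local}
Let $S$ be a local ring, and let $\psi:E(R)\to E(S)$ be a homomorphism that is
standard over some extension of the residue field. Then $\psi$ is standard over
every Artinian local $S$-algebra $C$ with algebraically closed residue field.
\end{proposition}

\begin{proof}
Let $K$ be the residue field of $C$, and let $O\subset K$ be a valuation ring
dominating the image of~$S$. Let $\Omega$ be a common extension, over the
residue field of $S$, of the given field and of the residue field of~$O$. By
Lemmas \ref{val} and~\ref{mono}, $\psi$ is standard over~$K$. By Lemmas
\ref{art} and~\ref{mono}, it is standard over~$C$.
\end{proof}

\section{Descent to the ring and proof of the main theorem.}

Let $\psi:E(R)\to E(S)$ be a homomorphism. For an $S$-algebra $C$, let $\cM(C)$
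be the module of additive maps $\zeta:H\to L_C$ satisfying
$\zeta(s_ih)=\psi(w_i)\zeta(h)$ for all $i$ and~$h$. These are finitely many
linear equations, so $\cM$ commutes with flat base change.

Fix a vertex $1\in\Pi$, and put
$e_\zeta=\bigl(1-\psi(x_{\alpha_1}(1))\bigr)\zeta(\varpi_1)$. We call $\zeta$
\emph{normalized} if $e_\zeta$ is unimodular and
$[\zeta(\varpi_1),e_\zeta]=e_\zeta$. If $\zeta$ is normalized, then $c\zeta$ is
normalized only for $c=1$.

We look for a ring homomorphism $\sigma$ and a Lie algebra endomorphism
$\theta$ such that
\begin{equation}\label{inter}
\psi(x_\alpha(r))\,\theta=\theta\,x_\alpha(\sigma(r))
\qquad(\alpha\in\Phi,\ r\in R).
\end{equation}
By~\eqref{cow}, such a pair satisfies
\begin{equation}\label{gen}
\begin{gathered}
\theta(e_i)=\bigl(1-\psi(x_{\alpha_i}(1))\bigr)\theta(\varpi_i),\qquad
\theta(f_i)=\bigl(\psi(x_{-\alpha_i}(1))-1\bigr)\theta(\varpi_i),\\
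\sigma(r)\,\theta(e_1)=\bigl(1-\psi(x_{\alpha_1}(r))\bigr)\theta(\varpi_1).
\end{gathered}
\end{equation}
So if $\theta|_H$ is normalized, it determines both $\theta$ and~$\sigma$. If
$\psi$ is standard over $C$ with conjugating element $\theta$, then $\theta|_H$
is normalized, and $\cM(C)=C\,\theta|_H$ by Lemma~\ref{cent}(a).

\begin{lemma}\label{desc}
Let $S$ and $\psi$ be as in Proposition~\ref{local}. Then there are a ring
homomorphism $\sigma:R\to S$ and an endomorphism $\theta$ of the Lie
$S$-algebra $L_S$ satisfying~\eqref{inter}. The map $\theta|_H$ is normalized,
and it generates $\cM(C)$ for every $S$-algebra~$C$.
\end{lemma}

\begin{proof}
Let $R_0\subset R$ be a finitely generated subring containing~$1/2$. By the
commutator formula, $E(R_0)$ is finitely generated. So
$\psi(E(R_0))\subset E(S_0)$ for some Noetherian local subring $S_0$ dominated
by~$S$.

By primary decomposition, $S_0$ embeds in a finite product of Artinian local
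rings. Passing to flat local extensions \cite[$0_{\rm III}$, 10.3.1]{EGA}, we
may assume that their residue fields are algebraically closed. Denote this
product by~$\widetilde S$. Proposition~\ref{local} gives
$\theta\in\Aut L_{\widetilde S}$ and $\sigma:R_0\to\widetilde S$
satisfying~\eqref{inter} for $r\in R_0$. We show that they are defined
over~$S_0$.

Let $k_0$ be the residue field of~$S_0$. The space $\cM(k_0)$ has
dimension~$1$, since $\psi$ is standard over an extension of~$k_0$. Choose
finitely many degrees, including all those that occur in $\theta(H)$ and in
$\cM(k_0)$. Restrict the equations defining $\cM$ to maps with values in these
degrees. We get a finite matrix over $S_0$ whose kernel over $k_0$ has
dimension~$1$. Row and column operations bring it to the form
$$\begin{pmatrix}\mathrm{Id}&0\\0&b\end{pmatrix},$$
where $b$ is a single column.

Over $\widetilde S$ there is a unimodular solution, namely $\theta|_H$. Hence
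$b=0$ in $\widetilde S$, and so in~$S_0$. Thus there is a unimodular
$\zeta\in\cM(S_0)$ that generates the solutions in the chosen degrees over
every $S_0$-algebra. The set of degrees may be enlarged at will, so $\zeta$
generates $\cM(C)$ for every such algebra~$C$.

Write $\zeta=c\,\theta|_H$ with $c\in\widetilde S^*$. Then
$[\zeta(\varpi_1),e_\zeta]=c\,e_\zeta$. Over an extension of $k_0$, the map
$\zeta$ is a nonzero multiple of a normalized map. Therefore $e_\zeta$ and
$[\zeta(\varpi_1),e_\zeta]$ are both unimodular in $L_{S_0}$. It follows that
$c\in S_0^*$, so $\theta(H)\subset L_{S_0}$. Now~\eqref{gen} shows that
$\theta(L)\subset L_{S_0}$ and $\sigma(R_0)\subset S_0$.

There is only one normalized element in $\cM(S)$. So the resulting endomorphism
of $L_S$ does not depend on $R_0$, and the maps $\sigma$ for different $R_0$
agree.
\end{proof}

\emph{Proof of Theorem~\ref{main}.}
Let $\fn$ be a maximal ideal of~$S$. By Section~3, $\varphi$ induces an
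isomorphism $E_A(R/\fm)\to E_B(S/\fn)$. By Lemma~\ref{field} the diagrams are
isomorphic, and we fix an identification of them. Any two identifications
differ by a diagram automorphism. So, by Lemmas \ref{field} and~\ref{mono},
$\varphi$ is standard over $S/\fn$ for every~$\fn$. Thus Lemma~\ref{desc}
applies over each ring~$S_\fn$.

The normalized element of $\cM(S_\fn)$ comes from a normalized element of
$\cM(S_f)$ for some $f\notin\fn$. Normalized elements are unique over every
localization of $S$ at a prime ideal. So these elements agree on overlaps, and
they glue to a normalized element of $\cM(S)$.

Formulas~\eqref{gen} now define an endomorphism $\theta$ of the Lie algebra
$L_S$ and a ring homomorphism $\sigma:R\to S$ satisfying~\eqref{inter}. Indeed,
all the required identities can be checked over the rings~$S_\fn$.

Let $C$ be an Artinian local $S$-algebra with algebraically closed residue
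field. It is an $S_\fn$-algebra for some~$\fn$. By Proposition~\ref{local} and
the uniqueness of normalized elements, $\theta$ becomes an element of $\hG(C)$.
In particular, $\theta$ is bijective modulo every maximal ideal.

It remains to prove that $\sigma$ and $\theta$ are bijective. Put
$\Theta=\theta\circ(1\otimes\sigma):L_R\to L_S$. This is a $\sigma$-semilinear
Lie ring homomorphism, and $\Theta g=\varphi(g)\Theta$ for all $g\in E(R)$. Let
$\sigma',\theta',\Theta'$ be the corresponding maps for~$\varphi^{-1}$.

The composite $\Theta'\Theta$ commutes with $E(R)$. By Lemma~\ref{cent}(a), its
restriction to $L$ is multiplication by an idempotent $c\in R$. The vector
$\Theta(e_1)$ is unimodular, and $\theta'$ is bijective modulo every maximal
ideal of~$R$. So $c$ lies in no maximal ideal, and $c=1$.

Applying $\Theta'\Theta$ to $x_{\alpha_1}(r)\varpi_1=\varpi_1-re_1$ now gives
$\sigma'\sigma(r)=r$. Hence $\Theta'\Theta$ is the identity. By symmetry so are
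$\Theta\Theta'$ and $\sigma\sigma'$. Thus $\sigma$ and $\theta$ are
isomorphisms, and~\eqref{inter} is the required formula. Uniqueness follows
from Lemma~\ref{cent}(a). $\square$

\medskip
The result passes from the elementary groups to the full adjoint groups.

\begin{theorem}
Let $A,B$ be indefinite simply laced Cartan matrices, and let $R,S$ be
commutative rings with~$1/2$. Every isomorphism $G_A(R)\to G_B(S)$ is a
composition of a ring isomorphism and conjugation by an automorphism of the Lie
algebra~$L_S$. The following conditions are equivalent:

\emph{1)} $E_A(R)\cong E_B(S)$;

\emph{2)} $G_A(R)\cong G_B(S)$;

\emph{3)} $R\cong S$ and the diagrams of $A$ and $B$ are isomorphic.
\end{theorem}

\begin{proof}
The group $E(R)$ is perfect and $T(R)$ is abelian, so $E(R)$ is the commutator
subgroup of $G(R)$. Hence an isomorphism $\varphi:G_A(R)\to G_B(S)$ restricts
to an isomorphism of the elementary groups. By Theorem~\ref{main}, this
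restriction is $g\mapsto\Theta g\Theta^{-1}$, where
$\Theta=\theta\circ(1\otimes\sigma)$.

For any $g\in G_A(R)$, the elements $\varphi(g)$ and $\Theta g\Theta^{-1}$ act
in the same way on $E_B(S)$ by conjugation. So they are equal by
Lemma~\ref{cent}(a). The equivalences follow at once.
\end{proof}

\end{document}
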